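\documentclass[11pt]{article}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\theoremstyle{definition}
\newtheorem{Thm}{{\bf Theorem}}[section]
\newtheorem{Lem}[Thm]{{\bf Lemma}}
\newtheorem{Prop}[Thm]{{\bf Proposition}}
\newtheorem{Cor}[Thm]{{\bf Corollary}}
\newtheorem{Ass}[Thm]{{\bf Assumption}}
\newtheorem{Rem}[Thm]{{\bf Remark}}
\renewcommand{\proofname}{{\bf Proof}}

\newcommand{\bfR}{{\bf R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\begin{flushleft}
{\Large\bf MANY-BODY ASYMPTOTIC COMPLETENESS IN TIME-PERIODIC MAGNETIC FIELDS}
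\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider any number of charged particles in $\bfR^2$ or $\bfR^3$, with Coulomb or more general pair interactions, in a homogeneous time-periodic magnetic field. The field is assumed to be in non-degenerate parametric resonance with all the particles except possibly one. For atoms, and for molecules with fixed nuclei, we prove asymptotic completeness at every coupling, with finitely many channels and unmodified wave operators. For almost all coupling constants, and with different charge-to-mass ratios allowed, we prove that no subsystem has a bound state and that the free wave operators are unitary.
\end{abstract}

\begin{flushleft}
{\em Keywords:} Asymptotic Completeness, Many-Body Scattering, Time-Periodic Magnetic Fields, Hill's Equation, Complete Ionization\\
MSC[81U10]
\end{flushleft}

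\section{Introduction}

Asymptotic completeness says that every state of a many-body system breaks up into freely moving bound clusters. Without external fields it was proved by Sigal and Soffer \cite{SS}, Graf \cite{Gr} and Derezi\'nski \cite{De}. It was extended to constant electric fields \cite{AT,HMS}, to constant magnetic fields when all subsystems are charged \cite{GL}, and to time-periodic electric fields with non-zero mean \cite{Ad}. For time-periodic pair potentials see \cite{Sk}. Scattering in time-periodic magnetic fields is among the open problems of the monograph \cite{GL}, and the results on it known to us all concern a single moving particle. In this paper we prove many-body completeness for such fields in the resonant regime, Coulomb interactions included.

Let $d\in\{2,3\}$ and $N\ge1$. We consider particles $j=0,1,\dots,N$ in $\bfR^d$, with masses $m_j$ and charges $q_j$, in the field $(0,0,B(t))$. Here $B\in L^\infty(\bfR)$ is real and $B(t+T)=B(t)$. Put $Jy=(-y^2,y^1)$ if $d=2$ and $Jy=(-y^2,y^1,0)$ if $d=3$. The Hamiltonian is
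\begin{align}\label{H}
H(t)=H_0(t)+\sum_\alpha V_\alpha(x^\alpha),\qquad
H_0(t)=\sum_j\frac1{2m_j}\Big(p_j-\frac{q_jB(t)}2Jx_j\Big)^2,
\end{align}
where $\alpha$ runs over the pairs $\{j,k\}$, $j<k$, and $x^\alpha=x_j-x_k$. Particle $0$ is allowed to be {\em fixed}. In that case $x_0=0$, its kinetic energy is omitted, and $V_{0k}$ is an external potential, for instance that of several clamped nuclei. The operators act on $L^2(X)$, where $X$ is the configuration space with the scalar product $\sum m_jx_j\cdot x_j'$. Their propagators $U(t,s)$ and $U_0(t,s)$ are described in \S2 and \S3.

Put $\beta_j=q_j/(2m_j)$. The free motion of particle $j$ across the field is governed by Hill's equation
\begin{align}\label{Hill}
u''(t)+\beta_j^2B(t)^2u(t)=0 .
\end{align}
Let $D_j$ be its discriminant, that is, the trace of its monodromy matrix. We call the particle {\em resonant} if $D_j^2>4$. Its free orbits then grow exponentially. A fixed particle counts as non-resonant, with $\beta_0=0$.

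For one resonant particle in an external potential, completeness was proved by Korotyaev \cite{Ko} under technical conditions on $B$, and by Adachi and Kawamoto \cite{AK} for pulsed fields. Kawamoto \cite{Ka1} reduced the free monodromy operator to a repulsive Hamiltonian of the type studied in \cite{BCHM}, and obtained a Mourre estimate for bounded $C^2$ potentials. Propagation estimates and Coulomb potentials were left open there. In \cite{Ka2} he proved completeness for one particle in the plane, for bounded potentials and general resonant fields subject to one further condition on \eqref{Hill}.

With several particles there are new obstacles. The energy is not conserved, and the centre of mass does not separate when the $\beta_j$ differ. Moreover, the solutions of \eqref{Hill} oscillate, so escaping particles return to the axis $x^1=x^2=0$ and meet again infinitely often. We work under the following assumptions.

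\begin{Ass}\label{A1}
The particles $1,\dots,N$ are resonant. If $j$ and $k$ are resonant and $\beta_j\ne\beta_k$, then $D_j^2\neq D_k^2$.
\end{Ass}

\begin{Ass}\label{A2}
There are $\varrho_1>d/2$, $\gamma\in(0,1]$ and $r_0>0$ such that each $V_\alpha$ is a real function in $L^{\varrho_1}_{\rm loc}(\bfR^d)$ and
\[
\|V_\alpha(\cdot+y)-V_\alpha\|_{L^{\varrho_1}+L^\infty}\le C|y|^\gamma,\qquad
\int_{r_0}^\infty\bar V(r)\frac{dr}r<\infty ,
\]
where $\bar V(r)=\max_\alpha\operatorname{ess\,sup}_{|y|\ge r}|V_\alpha(y)|$.
\end{Ass}

Particle $0$ need not be resonant. Assumption \ref{A2} admits the Coulomb potential in both dimensions, and Assumption \ref{A1} holds for most strong pulsed fields; see Appendix A.

A {\em cluster} is a non-empty set $S\subset\{0,\dots,N\}$. We call it {\em mobile} if its particles are resonant and have the same $\beta_j$, and {\em anchored} otherwise. Its internal space $Y^S\subset X$ is $\{0\}$ if $|S|=1$. If $|S|\ge2$, it consists of the $x\in X$ with $x_j=0$ for $j\notin S$, subject to
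\begin{itemize}
\item $\sum_jm_jx_j=0$, if $S$ is mobile;
\item $\sum_jm_jx_j^3=0$, if $S$ is anchored, $d=3$ and $S$ contains no fixed particle;
\item no further condition in the remaining cases.
\end{itemize}
The dynamics generated by $H_0(t)+\sum_{\alpha\subset S}V_\alpha$ is the tensor product of a propagator $U^S(t,s)$ on $L^2(Y^S)$ and the free motion in the other variables. Let $P^S$ be the projection onto the closed span of the eigenvectors of $U^S(T,0)$. We say that $S$ {\em binds} if $P^S\ne0$. A single particle binds, with $P^S=1$ on ${\bf C}$.

For a decomposition $a$ of the particles into clusters, $\alpha\subset a$ means that $\alpha$ lies in one cluster of $a$. Let $U_a(t,s)$ be the propagator for $H_0(t)+\sum_{\alpha\subset a}V_\alpha$, and put
\[
Y^a=\bigoplus_{S\in a}Y^S,\qquad \Pi_a=\Big(\bigotimes_{S\in a}P^S\Big)\otimes1\quad\mbox{on }L^2(Y^a)\otimes L^2(X\ominus Y^a).
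\]
We call $a$ {\em admissible} if at most one of its clusters is anchored.

\begin{Thm}\label{T1}
Let Assumptions \ref{A1} and \ref{A2} hold, together with one of the following conditions:
\begin{enumerate}
\item[(i)] $\beta_1=\dots=\beta_N$;
\item[(ii)] $d=2$, and particle $0$ is fixed or resonant;
\item[(iii)] no two disjoint anchored clusters both bind.
\end{enumerate}
Then the wave operators
\[
\Omega_a^\pm=\slim_{t\to\pm\infty}U(t,0)^*U_a(t,0)\Pi_a
\]
exist for all admissible $a$, and they are complete:
\[
L^2(X)=\bigoplus_{a\ {\rm admissible}}\Ran\Omega_a^\pm .
\]
Moreover, every $P^S$ has finite rank, and $U^S(T,0)$ is a bilateral shift on $\Ran(1-P^S)$.
\end{Thm}

Case (i) covers atoms and ions, whether the nucleus is fixed or has finite mass, and molecules with fixed nuclei. It is contained in (iii), because under (i) every anchored cluster contains particle $0$. The next theorem shows that (iii) holds generically for every system, and that typically only the free channel is present.

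\begin{Thm}\label{T2}
Let Assumptions \ref{A1} and \ref{A2} hold, and replace each $V_\alpha$ by $g_\alpha V_\alpha$.
\begin{enumerate}
\item[(1)] There is an open set of full Lebesgue measure in $\bfR^{N(N+1)/2}$, containing $0$, such that for $g=(g_\alpha)$ in this set no cluster of two or more particles binds and
\[
\Omega^\pm=\slim_{t\to\pm\infty}U(t,0)^*U_0(t,0)
\]
exist and are unitary.
\item[(2)] Under (i) or (ii), the same conclusions hold for $g_\alpha\equiv\kappa$, for all real $\kappa$ outside a locally finite subset of $\bfR$ which does not contain $0$.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{C1}
Consider an atom with $N$ electrons, a fixed or moving nucleus, and $V_{jk}(y)=q_jq_k/|y|$. Let $B$ satisfy Assumption \ref{A1}. In the field $\omega B(\omega t)$ the atom is asymptotically complete for every $\omega>0$. Outside a bounded set of values of $\omega$ which can accumulate only at $0$, it is completely ionized: no cluster of two or more particles binds, and $\Omega^\pm$ are unitary.
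\end{Cor}

\begin{Rem}
We do not treat systems with two non-resonant particles, or resonant particles with $\beta_j=-\beta_k$. We do not decide whether the exceptional couplings of Theorem \ref{T2} actually occur. For $N=1$, the H\"older condition of Assumption \ref{A2} is not needed in \cite{AK,Ka2}.
\end{Rem}

As in Derezi\'nski's approach \cite{De,DG}, we sort the states by an asymptotic observable. Ours is an operator $\zeta^+$ which labels the classical unstable orbit followed by the state. It exists as a {\em norm} limit, because translations along decaying classical orbits commute with the dynamics up to summable errors. The value of $\zeta^+$ determines the clusters (\S4). The main task is then to show that $\zeta^+=0$ only on bound states. In place of a Mourre estimate, we prove that a product of Gaussian functions of $\zeta^+$ and of its past analogue $\zeta^-$ has essential norm less than one (\S5). This product is analytic in the coupling constants, which leads to Theorem \ref{T2} (\S6).

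\section{Hill's equation}

Let $p=-i\nabla$ on the Euclidean space $X$, and put $\cJ x=(\beta_jJx_j)_j$. Then $\cJ$ is antisymmetric and $H_0(t)=\frac12(p-B(t)\cJ x)^2$. Hence the free dynamics factorizes over any orthogonal splitting of $X$ into $\cJ$-invariant subspaces. The definition of $Y^S$ amounts to saying that it is the smallest $\cJ$-invariant subspace containing $(\ker x^\alpha)^\perp$ for all $\alpha\subset S$. In particular $Y^S=\sum_{\alpha\subset S}Y^\alpha$.

Let $X_h$ be spanned by the first two coordinates of the resonant particles, and let $X_c=X\ominus X_h$. Since $D_j$ depends only on $\beta_j^2$, and equals $2$ when $\beta_j=0$, both spaces are sums of eigenspaces of $\cJ^2$. So every $\cJ$-invariant subspace splits as $Y=Y_h\oplus Y_c$, where $Y_h=Y\cap X_h$ and $Y_c=Y\cap X_c$.

For $w\in X\times X$ let $w(t)=\Phi(t)w$ be the classical free orbit, and let $x(t;w)$ be its position component. Put $M=\Phi(T)$, so that $\Phi(t+T)=\Phi(t)M$. With $\Theta(t)=\int_0^tB$, Hamilton's equations give
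\[
w(t)=\big(e^{-\Theta(t)\cJ}y(t),\,e^{-\Theta(t)\cJ}y'(t)\big),\qquad y''=B^2\cJ^2y .
\]
For resonant $j$, equation \eqref{Hill} has a real solution $u_j\neq0$ with $u_j(t+T)=\mu_ju_j(t)$, where $|\mu_j|>1$ and $\mu_j+\mu_j^{-1}=D_j$ \cite{MW}. It has a second solution with multiplier $\mu_j^{-1}$. We take $u_j=u_k$ if $\beta_j=\beta_k$.

The unstable space $E^u$ consists of the initial data $\zeta$ of the orbits
\begin{align}\label{orbit}
x_j(t;\zeta)=u_j(t)e^{-\beta_j\Theta(t)J}\zeta_j,\qquad\zeta_j\in\bfR^2 .
\end{align}
If particle $0$ is non-resonant, then $x_0(t;\zeta)=0$ and we put $\zeta_0=0$. The second solutions define the stable space $E^s$ in the same way. With $E^c=X_c\times X_c$ we have $X\times X=E^s\oplus E^u\oplus E^c$. There is $\lambda>0$ such that, for $t\in\bfR$ and $\tau\ge0$,
\begin{align}\label{dich}
\begin{aligned}
|w(t+\tau)|&\le Ce^{-\lambda\tau}|w(t)| &&(w\in E^s),\\
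|w(t-\tau)|&\le Ce^{-\lambda\tau}|w(t)| &&(w\in E^u),\\
|w(t\pm\tau)|&\le C(1+\tau)|w(t)| &&(w\in E^c).
\end{aligned}
\end{align}
The splitting $\Phi(t)E^s\oplus\Phi(t)E^u\oplus\Phi(t)E^c$ is periodic in $t$, so its projections are uniformly bounded. The symplectic form $\sigma((y,\eta),(y',\eta'))=\eta\cdot y'-y\cdot\eta'$ is preserved by the flow. It therefore vanishes on $E^s\times(E^s\oplus E^c)$ and on $E^u\times(E^u\oplus E^c)$, and it puts $E^s$ and $E^u$ in duality.

For $w=(y,\eta)$ let $W(w)=e^{i(\eta\cdot x-y\cdot p)}$ be the Weyl operator. The free propagator is the metaplectic lift of the flow \cite{Fo}, and
\begin{align}\label{cov}
U_0(t,s)W(w(s))=W(w(t))U_0(t,s),\qquad W(w)^*xW(w)=x+y .
\end{align}

We next show that unstable orbits separate the particles most of the time. For $\alpha=\{j,k\}$ put $N_\alpha=\{\zeta\in E^u:\zeta\perp Y^\alpha\times Y^\alpha\}$. Explicitly,
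\[
N_\alpha=\{\zeta_j=\zeta_k\}\ \mbox{ if }\beta_j=\beta_k,\qquad
N_\alpha=\{\zeta_j=\zeta_k=0\}\ \mbox{ if }\beta_j\ne\beta_k .
\]
Call $\alpha$ {\em unequal} if both particles are resonant and $\beta_j\ne\beta_k$. By Assumption \ref{A1} we can then name them so that $\theta_\alpha:=|\mu_j/\mu_k|>1$. Put $I_n=[nT,(n+1)T]$, and fix $\ep>0$ with $e^{2\ep}\le|\mu_j|$ for all resonant $j$.

\begin{Lem}\label{Lsep}
Let $\mathcal K\subset E^u\setminus N_\alpha$ be compact. There are $C,L>1$ such that
\[
\big|\{t\in I_n:|x^\alpha(t;\zeta)|\le e^{\ep n}\}\big|\le Ce^{-\ep n}
\]
for all $\zeta\in\mathcal K$ and $n\ge0$, provided that $\theta_\alpha^n|\zeta_j|\notin[1/L,L]$ in case $\alpha$ is unequal.
\end{Lem}

\begin{proof}
Let $f\in C^1[0,T]$ be real, with $|f|+|f'|\ge c$ and with $f'$ Lipschitz of constant $C_1$. Then $|f'|\ge c/4$ on every interval of length $c/(4C_1)$ that meets $\{|f|\le c/2\}$. Hence $|\{|f|\le\delta\}|\le C\delta$ for all $\delta>0$. This applies to each $u_k$. It also applies, uniformly, to $u_j+bu_k$ and $u_k+bu_j$ for small $|b|$.

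Write $t=nT+\tau$. If $\alpha$ is not unequal, let $k\in\alpha$ be resonant. Then $|x^\alpha(t;\zeta)|=|\mu_k|^n|\zeta_j-\zeta_k||u_k(\tau)|$, and the claim follows.

If $\alpha$ is unequal, then
\[
|x^\alpha(t;\zeta)|\ge\min_\pm|A_ju_j(\tau)\pm A_ku_k(\tau)|,\qquad A_l=|\mu_l|^n|\zeta_l| .
\]
On $\mathcal K$ we have $c\le|\zeta_j|+|\zeta_k|\le C$, so $\max(A_j,A_k)\ge c|\mu_k|^n/2$. If $\theta_\alpha^n|\zeta_j|>L$, then $A_k/A_j\le C/L$. If $\theta_\alpha^n|\zeta_j|<1/L$ and $L\ge2/c$, then $|\zeta_k|\ge c/2$ and $A_j/A_k\le2/(cL)$. For large $L$ the first paragraph bounds the measure by $Ce^{\ep n}|\mu_k|^{-n}$.
\end{proof}

\section{The propagator}

The construction of $U(t,s)$ follows Kato's smoothness method \cite{Kat}. See Yajima \cite{Ya} for related existence theorems. What we need is Lipschitz dependence on the potential.

Let $y$ be a set of $m$ independent linear functions of $x$, and put $y(t)=U_0(t,0)^*yU_0(t,0)$. By Hamilton's equations, the commutators $[y_l(s),y_{l'}(t)]$ form the scalar matrix $i(t-s)\Gamma+O((t-s)^2)$, where $\Gamma$ is the Gram matrix of $y$. This matrix is invertible for $0<|t-s|\le\tau_0$, with some $\tau_0>0$. We apply the Stone--von Neumann theorem and the bound $\|f(x)f'(p)\|\le C\|f\|_r\|f'\|_r$ for $2\le r<\infty$ \cite[Theorem 4.1]{Si}. The result is
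\begin{align}\label{disp}
\|f(y)U_0(t,s)f'(y)\|\le C|t-s|^{-m/r}\|f\|_r\|f'\|_r,\qquad0<|t-s|\le\tau_0 .
\end{align}
If $y$ is a full set of coordinates on a $\cJ$-invariant subspace $Z$ and $r=2$, the same bound holds for the Hilbert--Schmidt norm on $L^2(Z)$.

Fix $\varrho\in(d/2,\varrho_1)$. For a complex measurable potential $v(t,x)=\sum_\alpha v_\alpha(t,x^\alpha)$ put
\[
\tn v=\sum_\alpha\sup_t\|v_\alpha(t)\|_{L^\varrho+L^\infty}.
\]
If $v$ is bounded, the Dyson series defines the propagator $U_v$ for $H_0(t)+v(t)$.

\begin{Lem}\label{Llip}
If $v,v'$ are bounded, $\tn v,\tn{v'}\le R$ and $|t-s|\le T$, then
\[
\|U_v(t,s)\|\le C_R,\qquad\|U_v(t,s)-U_{v'}(t,s)\|\le C_R\tn{v-v'}.
\]
Only the values of the potentials at times between $s$ and $t$ enter.
\end{Lem}

\begin{proof}
Let $I$ be an interval with $|I|\le\tau_0$, and put $\delta_0=1-d/(2\varrho)>0$. Call a bounded function $f(t,x^\alpha)$ a {\em factor} if $\sup_t\|f(t)\|_{2\varrho}\le1$ or $\sup|f|\le1$. Define $T_f\phi=f(\cdot)U_0(\cdot,s)\phi\in L^2(I;L^2(X))$. Schur's test applied to $T_fT_f^*$, with \eqref{disp} in the first case, gives $\|T_f\|^2\le C|I|^{\delta_0}$.

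For two factors, possibly belonging to different pairs, put
\[
(R_{f,f'}h)(t)=f(t)\int_{\tau\in I,\ \tau<t}U_0(t,\tau)f'(\tau)h(\tau)\,d\tau .
\]
As in \cite{CK}, we tile the triangle $\{\tau<t\}$ by the products of the right and left halves of the dyadic subintervals of $I$. A tile of generation $l$ contributes an operator of the form $T_fT_{\overline{f'}}^*$, with the two maps taken on the two halves. Its norm is at most $C(2^{-l}|I|)^{\delta_0}$. Tiles of one generation have disjoint projections on both axes. Summing over $l$, we obtain $\|R_{f,f'}\|\le C|I|^{\delta_0}$.

If $\tn v\le1$, we split each $v_\alpha$ according to whether $|v_\alpha|>2$. The large part has $L^\varrho$ norm at most $2$. So $v$ is a sum of a fixed number of terms $2ff'$, with factors $f,f'$. Let $I$ be the interval between $s$ and $t$, say with $s<t$. The $n$-linear Dyson term in potentials $v_1,\dots,v_n$ is a sum of products $U_0(t,s)T^*R\cdots RT$ with $n-1$ operators $R$. Its norm is therefore at most $(C|I|^{\delta_0})^n\prod_l\tn{v_l}$. This proves the lemma when $CR|I|^{\delta_0}\le1/2$. The general case follows by composition.
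\end{proof}

Let $V_\alpha^\Lambda=V_\alpha1_{\{|V_\alpha|\le\Lambda\}}$. By Assumption \ref{A2},
\begin{align}\label{trunc}
\tn{V-V^\Lambda}\le C\Lambda^{-\delta_1}\quad(\Lambda\ge1),\qquad\delta_1=\varrho_1/\varrho-1>0 .
\end{align}
We define $U(t,s)$ as the norm limit of $U_{V^\Lambda}(t,s)$. We define $U_v$ in the same way for every $v$ that is a limit of bounded potentials in $\tn\cdot$. Lemma \ref{Llip}, the group law, strong continuity and Duhamel's formula for bounded perturbations pass to the limit. The propagator $U$ is unitary and satisfies $U(t+T,s+T)=U(t,s)$. The propagator for $\sum g_\alpha V_\alpha$ is an entire function of $g$.

\begin{Lem}\label{Lcomm}
For all $w\in X\times X$ and $|t-s|\le T$,
\[
\|W(w(t))U(t,s)-U(t,s)W(w(s))\|\le C|w(s)|^\gamma .
\]
The same holds for the potential $\sum g_\alpha V_\alpha$, locally uniformly in complex $g$.
\end{Lem}

\begin{proof}
By \eqref{cov}, $W(w(t))^*U(t,s)W(w(s))$ is the propagator for the potential $v(\tau,x)=V(x+x(\tau;w))$. This is seen in the Dyson series for $V^\Lambda$, and it persists in the limit. Between $s$ and $t$ we have $\tn{v-V}\le C|w(s)|^\gamma$ by Assumption \ref{A2}. Now apply Lemma \ref{Llip}.
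\end{proof}

\section{Asymptotic observables}

We write $U(t)=U(t,0)$ and $\cU=U(T)$. The constructions of \S4.1 apply also to each $U_a$. By factorization they apply to each $U^S$ as well, with $E^s$ and $E^u$ replaced by their intersections with $Y^S\times Y^S$.

\subsection{A propagation estimate}

By Lemma \ref{Lcomm} and \eqref{dich}, the norm limits
\[
W^\pm(w)=\lim_{t\to\pm\infty}U(t)^*W(w(t))U(t)
\]
exist, for $w\in E^s$ with the upper sign and for $w\in E^u$ with the lower sign. Summing the errors over the periods gives
\begin{align}\label{rate}
\|W(w(t))U(t)-U(t)W^\pm(w)\|\le C|w(t)|^\gamma,\qquad t\in\bfR .
\end{align}
Since $\sigma$ vanishes on $E^s$, $W^+$ is a unitary representation of $E^s$. It is strongly continuous by \eqref{rate} with $t=0$. Hence there is a spectral measure $Q^+$ on $E^u$ such that
\[
W^+(w)=\int e^{i\sigma(w,\zeta)}\,dQ^+(\zeta).
\]
We write $f(\zeta^+)=\int f\,dQ^+$. In the same way $W^-$ defines $Q^-$ and $\zeta^-$ on $E^s$. Periodicity gives
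\begin{align}\label{scal}
\cU^*W^\pm(w)\cU=W^\pm(M^{-1}w),\qquad\cU^*f(\zeta^\pm)\cU=f(M\zeta^\pm).
\end{align}
For the free dynamics $W^\pm(w)=W(w)$, and $Q^\pm$ are absolutely continuous by the Stone--von Neumann theorem.

For $f(\zeta)=\int_{E^s}e^{i\sigma(w,\zeta)}d\hat f(w)$, with $\hat f$ a finite complex measure, put
\[
\|f\|_{\mathcal F}=|\hat f|(E^s),\qquad[f]_n=\int|M^nw|^\gamma\,d|\hat f|(w).
\]
The norm $\|\cdot\|_{\mathcal F}$ is submultiplicative, and $[ff']_n\le[f]_n\|f'\|_{\mathcal F}+\|f\|_{\mathcal F}[f']_n$. For $f\in C_0^\infty(E^u)$, $[f]_n$ decays exponentially as $n\to\infty$.

The next lemma says that the quantum position follows the classical orbit with initial datum $\zeta^+$.

\begin{Lem}\label{Lprop}
Let $\phi\in\mathscr S(X)$ and $\chi\in C_0^\infty(\bfR^d)$. There is $C$ such that for $n\ge0$, $t\in I_n$, $r\ge1$ and all $f$ as above,
\[
\Big\|\Big\{\chi\Big(\frac{x^\alpha}r\Big)U(t)-U(t)\chi\Big(\frac{x^\alpha(t;\zeta^+)}r\Big)\Big\}f(\zeta^+)\phi\Big\|
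\le C\big((1+n)^2r^{-\gamma}\|f\|_{\mathcal F}+[f]_n\big).
\]
\end{Lem}

\begin{proof}
Let $w\in E^s$ and $\xi=(0,\eta)$, so that $W(\xi)=e^{i\eta\cdot x}$. Write $\xi=w'(t)+w''(t)$ with $w'\in E^s$ and $w''\in E^u\oplus E^c$. Then $|w'(t)|+|w''(t)|\le C|\xi|$. For $\zeta\in E^u$ we have $\eta\cdot x(t;\zeta)=\sigma(\xi,\zeta(t))=\sigma(w',\zeta)$, and hence $e^{i\eta\cdot x(t;\zeta^+)}=W^+(w')$.

Let $\approx$ denote equality up to a vector of norm $O((1+n)^2|\xi|^\gamma+|w(t)|^\gamma)$. We claim that
\begin{align*}
W(\xi)U(t)W^+(w)\phi&\approx W(\xi)W(w(t))U(t)\phi\approx W(w'(t)+w(t))W(w''(t))U(t)\phi\\
&\approx W(w'(t)+w(t))U(t)\phi\approx U(t)W^+(w')W^+(w)\phi .
\end{align*}
The first and last steps are \eqref{rate}. In the second step the Weyl relations produce a phase of size $O(|\xi|^2+|\xi||w(t)|)$. This is an allowed error if $|\xi|,|w(t)|\le1$, and otherwise the step is trivial. For the third step, \eqref{dich} gives $|w''(\tau)|\le C(1+n)|\xi|$ for $0\le\tau\le t$. So $n+1$ applications of Lemma \ref{Lcomm} give $W(w''(t))U(t)\phi\approx U(t)W(w'')\phi$. Also $\|(W(w'')-1)\phi\|\le C|w''|^\gamma$, because $\phi\in\mathscr S(X)$.

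To finish, integrate the claim against $d\hat f(w)$ and against the Fourier transform of $\chi(\cdot/r)$.
\end{proof}

\subsection{Asymptotic clustering}

For a decomposition $a$, let $Q_a^+$ be the spectral measure belonging to $U_a$, and put
\[
O_a=E^u\setminus\bigcup_{\alpha\not\subset a}N_\alpha .
\]

\begin{Prop}\label{Pclu}
For every Borel set $\Sigma\subset O_a$, the limit $\slim_{t\to+\infty}U(t)^*U_a(t)Q_a^+(\Sigma)$ exists and maps $\Ran Q_a^+(\Sigma)$ isometrically onto $\Ran Q^+(\Sigma)$.
\end{Prop}

\begin{proof}
Let $(U_1,U_2)$ be either $(U,U_a)$ or $(U_a,U)$, and label the corresponding observables by $1$ and $2$. Put $\Gamma(t)=U_2(t)^*U_1(t)$. By \eqref{rate},
\begin{align}\label{int}
\|\Gamma(t)h(\zeta_1^+)-h(\zeta_2^+)\Gamma(t)\|\le C[h]_n,\qquad t\in I_n .
\end{align}
It suffices to show that $\Gamma(t)$ converges strongly on $\Ran Q_1^+(O_a)$. Indeed, by \eqref{int} with $h=e^{i\sigma(w,\cdot)}$, the limit then intertwines $W_1^+$ and $W_2^+$, and hence $Q_1^+$ and $Q_2^+$. The limits for the two orders are therefore mutually inverse maps between the two ranges.

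Since $O_a$ is open, we may take $\psi=f(\zeta_1^+)\phi$ with $f\in C_0^\infty(O_a)$ and $\phi\in\mathscr S(X)$. Let $L$ be as in Lemma \ref{Lsep} for $\mathcal K=\operatorname{supp}f$ and all $\alpha\not\subset a$. Choose $\chi_0\in C_0^\infty((0,\infty))$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[1/L,L]$. For each unequal pair $\alpha=\{j,k\}\not\subset a$ put
\[
h_{\alpha,n}(\zeta)=\chi_0(\theta_\alpha^n|\zeta_j|).
\]
The measure $\hat h_{\alpha,n}$ is carried by the part of $E^s$ belonging to particle $j$. On that part $M$ is $\mu_j^{-1}$ times a rotation. Hence
\begin{align}\label{hn}
\|h_{\alpha,n}\|_{\mathcal F}\le C,\qquad[h_{\alpha,n}]_n\le C|\mu_k|^{-\gamma n},\qquad\sum_{n\ge0}h_{\alpha,n}^2\le C .
\end{align}
Put $f_n=f\prod_\alpha(1-h_{\alpha,n}^2)$ and $\psi_n=f_n(\zeta_1^+)\phi$. If there are no such pairs, $\psi_n=\psi$. Then $\|f_n\|_{\mathcal F}$ is bounded and $[f_n]_n$ decays exponentially. For $t\in I_n$ put $\Delta_n(t)=\Gamma(t)-\Gamma(nT)$.

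{\em Step 1: the part $\psi_n$.} Take $\chi\in C_0^\infty(\bfR^d)$ supported in the unit ball, with $0\le\chi\le1$ and $\chi=1$ on $|y|\le1/2$. Put $r=e^{\ep n}$ and let $\alpha\not\subset a$. Lemma \ref{Lsep} applies at every $\zeta$ with $f_n(\zeta)\ne0$. The spectral theorem and Fubini's theorem thus give
\[
\int_{I_n}\|\chi(x^\alpha(t;\zeta_1^+)/r)\psi_n\|^2dt\le Ce^{-\ep n}.
\]
Together with Lemma \ref{Lprop}, this yields, for some $\ep'>0$,
\[
\int_{I_n}\|\chi(x^\alpha/r)U_1(t)\psi_n\|\,dt\le Ce^{-\ep'n}.
\]
Let $\Lambda=e^{\ep'n/2}$. Let $U'$ be obtained from $U_1$ by subtracting $\sum_{\alpha\not\subset a}V_\alpha^\Lambda$ from the potential if $U_1=U$, and by adding it if $U_1=U_a$. By Lemma \ref{Llip} and \eqref{trunc}, $\|U'(t,nT)-U_2(t,nT)\|\le C\Lambda^{-\delta_1}$ on $I_n$. Duhamel's formula for $U_1$ and $U'$ now gives, for large $n$ and $t\in I_n$,
\begin{align*}
\|\Delta_n(t)\psi_n\|&=\|(U_1(t,nT)-U_2(t,nT))U_1(nT)\psi_n\|\\
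&\le C\Lambda^{-\delta_1}+\sum_{\alpha\not\subset a}\int_{I_n}\|V_\alpha^\Lambda U_1(\tau)\psi_n\|\,d\tau
\le C\big(\Lambda^{-\delta_1}+\Lambda e^{-\ep'n}+\bar V(e^{\ep n}/2)\big).
\end{align*}
The right side is summable in $n$, since $\bar V$ is non-increasing and satisfies Assumption \ref{A2}.

{\em Step 2: the remainder.} Expanding the product in $f_n$, we can write
\[
\psi-\psi_n=\sum_\alpha h_{\alpha,n}(\zeta_1^+)\psi_{\alpha,n},\qquad\|\psi_{\alpha,n}\|\le\|h_{\alpha,n}(\zeta_1^+)\psi\| .
\]
By \eqref{hn}, $\sum_n\|\psi_{\alpha,n}\|^2<\infty$. In particular $\psi-\psi_n\to0$. Put $\Delta_n=\Delta_n((n+1)T)$. By \eqref{int} and \eqref{hn}, $\Delta_n(\psi-\psi_n)$ equals $\sum_\alpha h_{\alpha,n}(\zeta_2^+)\Delta_n\psi_{\alpha,n}$ up to a summable error. The last bound in \eqref{hn} and the Cauchy--Schwarz inequality give
\[
\Big\|\sum_{n=n_1}^{n_2}h_{\alpha,n}(\zeta_2^+)\Delta_n\psi_{\alpha,n}\Big\|^2\le C\sum_{n=n_1}^{n_2}\|\psi_{\alpha,n}\|^2 .
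\]
So $\sum_n\Delta_n(\psi-\psi_n)$ converges.

The two steps show that $\sum_n\Delta_n\psi$ converges and that $\sup_{t\in I_n}\|\Delta_n(t)\psi\|\to0$. Hence $\Gamma(t)\psi$ converges.
\end{proof}

\section{Relative compactness and bound states}

Fix a cluster $S$ with $|S|\ge2$. In this section we work on $L^2(Y)$ with $Y=Y^S$, and $U$, $W^\pm$, $Q^\pm$ refer to $U^S$. Let $\nu^+$ and $\nu^-$ be the standard Gaussian probability measures on the stable and the unstable subspace of $Y\times Y$, respectively. Put
\[
G^\pm=\int W^\pm(w)\,d\nu^\pm(w),\qquad F^S=G^+G^- .
\]
For a single particle put $F^S=1$. The operator $G^\pm$ is a centred Gaussian function of $\zeta^\pm$. Thus $0\le G^\pm\le1$ and $\ker(1-G^\pm)=\Ran Q^\pm(\{0\})$. Since $(1-s)^2\le1-s^2$ on $[0,1]$, for unit vectors $\psi_n$ we have
\begin{align}\label{max}
\|F^S\psi_n\|\to1\quad\Longrightarrow\quad(1-G^\pm)\psi_n\to0 .
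\end{align}
Here one applies the inequality first to $G^-$ and then to $G^+$.

For a decomposition $b$ of $S$, define $F_b$ on $L^2(Y)$ in the same way, keeping only the potentials with $\alpha\subset b$. The dynamics and the Gaussian measures factorize, so
\begin{align}\label{tens}
F_b=\Big(\bigotimes_{S'\in b}F^{S'}\Big)\otimes F_0 ,
\end{align}
where $F_0$ belongs to the free motion on $Y\ominus Y^b$. We call $b$ {\em proper} if $b\ne\{S\}$.

\begin{Lem}\label{Lsub}
If a proper $b$ contains a mobile cluster, or a cluster $S'$ with $\|F^{S'}\|<1$, then $\|F_b\|<1$.
\end{Lem}

\begin{proof}
The second case is clear from \eqref{tens}. Suppose that $S'\in b$ is mobile. Its centre of mass vanishes on $Y^b$. It does not vanish on $Y_h^\alpha$ if $\alpha$ joins $S'$ to $S\setminus S'$. So $Z=(Y\ominus Y^b)_h\ne\{0\}$. The operator $F_0$ acts only on $L^2(Z)$. By the Stone--von Neumann theorem it is unitarily equivalent there to a product of non-degenerate Gaussians in $x$ and in $p$. This product is compact, so its norm is attained. Neither factor has the eigenvalue $1$, and hence $\|F_0\|<1$.
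\end{proof}

Let $\|A\|_\ess$ denote the distance from $A$ to the compact operators. The next proposition is a statement of HVZ type. Step 1 of its proof adapts the graded $C^*$-algebra technique of \cite{BG,GI}.

\begin{Prop}\label{Pess}
If $Y_c=\{0\}$, or if $\|F_b\|<1$ for every proper $b$, then $\|F^S\|_\ess<1$.
\end{Prop}

\begin{proof}
{\em Step 1: a graded algebra.} Let $\cZ$ be the finite set of all sums of spaces $Y_c^\alpha$, $\alpha\subset S$, including $\{0\}$. Its largest element is $Y_c$. Put $\cZ'=\cZ\setminus\{Y_c\}$. For $Z\in\cZ$ let $\cA_Z$ consist of the operators $K\otimes1$ with $K$ compact on $L^2(Y_h\oplus Z)$. Equivalently, $\cA_Z$ is the norm closure of the integrals $\int h(w)W(w)\,dw$ over $(Y_h\oplus Z)^2$ with $h\in L^1$. The Weyl relations give $\cA_Z\cA_{Z'}\subset\cA_{Z+Z'}$. So the closure $\cA$ of $\sum_Z\cA_Z$ is a $C^*$-algebra. We write $\cA_0=\cA_{\{0\}}$. The products in $\cA\cA_0$ span a dense subspace of $\cA$.

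For $Z\in\cZ'$ choose $e_Z\in Y_c\ominus Z$ which is not orthogonal to any $Z'\in\cZ$ with $Z'\not\subset Z$. This only requires avoiding finitely many proper subspaces of $Y_c\ominus Z$. Put
\[
\tau_Z(A)=\slim_{r\to\infty}e^{-ire_Z\cdot x}Ae^{ire_Z\cdot x}
\]
whenever the limit exists. On $\cA_{Z'}$ the map $\tau_Z$ is the identity if $Z'\subset Z$. Otherwise it is zero, by the Riemann--Lebesgue lemma and compactness. Thus $\tau_Z$ is a $*$-homomorphism on $\cA$.

The linear system $\sum_{Z\in\cZ',\,Z\supset Z'}c_Z=1$, $Z'\in\cZ'$, is triangular and has a solution $(c_Z)$. Then $A-\sum_Zc_Z\tau_Z(A)$ is compact for $A$ in each $\cA_{Z'}$, and hence for all $A\in\cA$. So the kernel of the $*$-homomorphism $\bigoplus_Z\tau_Z$ consists of compact operators. An injective $*$-homomorphism of $C^*$-algebras is isometric, and therefore
\begin{align}\label{hvz}
\|A\|_\ess\le\max_{Z\in\cZ'}\|\tau_Z(A)\|,\qquad A\in\cA .
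\end{align}
The maximum is read as $0$ if $Y_c=\{0\}$.

Let $\cB$ be the set of bounded operators $A$ such that $\cA A\subset\cA$ and all $\tau_Z(A)$ exist. It is a norm closed algebra, on which each $\tau_Z$ is multiplicative and contractive. It contains all bounded operators on $L^2(Y_h)$, and $\tau_Z$ fixes them.

{\em Step 2: the interactions.} Suppose for the moment that $V_\alpha\in C_0^\infty(\bfR^d)$. For $|I|\le\tau_0$ put
\[
R_\alpha=\int_IU_0(t)^*V_\alpha U_0(t)\,dt .
\]
This self-adjoint operator acts only on $L^2(Y_h\oplus Y_c^\alpha)$. We claim that $R_\alpha K\in\cA_{Y_c^\alpha}$ for $K\in\cA_0$. This is clear if $Y_c^\alpha=\{0\}$. Otherwise we may take $K$ of rank one on $L^2(Y_h)$. It then suffices to prove
\begin{align}\label{loc}
\int_I\|V_\alpha\,e(t)\otimes\phi_n(t)\|^2dt\to0
\end{align}
for the free evolutions of a vector $e\in L^2(Y_h)$ and of a weakly null sequence $\phi_n\in L^2(Y_c^\alpha)$.

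Since $\alpha$ contains at most one non-resonant particle, the map $x\mapsto x^\alpha$ is injective on $Y_c^\alpha$. So for every $r$ there is $r'$ such that $V_\alpha=0$ where $|x_h|\le r$ and $|x_c|>r'$. Consequently
\[
\|V_\alpha\,e(t)\otimes\phi_n(t)\|\le C\|1_{|x_h|>r}e(t)\|+C\|1_{|x_c|\le r'}\phi_n(t)\| .
\]
The first term is small for large $r$, uniformly on $I$. The square integral of the second is a multiple of $(\phi_n,A\phi_n)$, where $A=\int_IU_0(t)^*1_{|x_c|\le r'}U_0(t)\,dt$. In the double integral for $A^2$, the region $|t-s|>\delta$ gives a Hilbert--Schmidt operator, by the statement following \eqref{disp}. The rest has norm $O(\delta)$. So $A^2$ is compact, hence so is $A$, and \eqref{loc} follows.

Taking adjoints in the claim gives $\cA_0R_\alpha\subset\cA$, and so $\cA R_\alpha\subset\cA$. If $Y_c^\alpha\subset Z$, then $R_\alpha$ commutes with $e^{ire_Z\cdot x}$ and $\tau_Z(R_\alpha)=R_\alpha$. Otherwise $\tau_Z(R_\alpha K)=0$ for all $K\in\cA_0$. These $K$ commute with $e^{ire_Z\cdot x}$, and their ranges span a dense subspace, so $\tau_Z(R_\alpha)=0$. In particular $R_\alpha\in\cB$.

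{\em Step 3: the operator $F^S$.} For distinct $j,k,l$ we have $Y_c^{\{j,l\}}\subset Y_c^{\{j,k\}}+Y_c^{\{k,l\}}$. Hence, for $Z\in\cZ'$, the pairs with $Y_c^\alpha\subset Z$ are exactly the pairs $\alpha\subset b(Z)$ of a proper decomposition $b(Z)$.

Put $\tilde U(t)=U_0(t)^*U(t)$, and define $\tilde U_b(t)$ likewise. For potentials in $C_0^\infty$, the Dyson series in the interaction picture over a short interval $I$ equals $1\mp i\sum_\alpha R_\alpha+O(|I|^2)$. So $\tilde U(t)$ and $\tilde U(t)^*$ are norm limits of products of such factors. By Step 2 they belong to $\cB$, and $\tau_Z$ maps them to $\tilde U_{b(Z)}(t)$ and $\tilde U_{b(Z)}(t)^*$. Potentials satisfying Assumption \ref{A2} are limits of real $C_0^\infty$ functions in $L^\varrho+L^\infty$. By Lemma \ref{Llip}, the same statements hold for them.

The operators $G_0^\pm=\int W(w)\,d\nu^\pm(w)$ act on $L^2(Y_h)$. By \eqref{cov} and \eqref{rate},
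\[
G^\pm=\lim_{t\to\pm\infty}\tilde U(t)^*G_0^\pm\tilde U(t)
\]
in norm. Hence $F^S\in\cB$ and $\tau_Z(F^S)=F_{b(Z)}$. By \eqref{hvz} and the hypothesis there is $c_0<1$ such that
\begin{align}\label{KF}
\|KF^S\|_\ess\le c_0\qquad\mbox{for all }K\in\cA_0\mbox{ with }\|K\|\le1 .
\end{align}

{\em Step 4: removal of $K$.} For $0<\delta\le1$ put
\[
K_\delta=\int W(\delta w)\,d\nu^+(w)\int W(\delta w)\,d\nu^-(w).
\]
The stable and unstable spaces span $Y_h\times Y_h$, so $K_\delta\in\cA_0$. Clearly $\|K_\delta\|\le1$. Since $\int W^\pm(\delta w)\,d\nu^\pm(w)=(G^\pm)^{\delta^2}$, estimate \eqref{rate} at $t=0$ gives
\[
\|K_\delta-(G^+)^{\delta^2}(G^-)^{\delta^2}\|\le C\delta^\gamma .
\]
Suppose that $\|F^S\|_\ess=1$. Then there are unit vectors $\psi_n$ which tend weakly to $0$ and satisfy $\|F^S\psi_n\|\to1$. By \eqref{max}, $(1-G^\pm)\psi_n\to0$. Hence $(1-F^S)\psi_n\to0$ and $(1-(G^\pm)^{\delta^2})\psi_n\to0$. It follows that $\liminf\|K_\delta F^S\psi_n\|\ge1-C\delta^\gamma$. For small $\delta$ this contradicts \eqref{KF}.
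\end{proof}

\begin{Lem}\label{Lpp}
Suppose that $\|F^S\|_\ess<1$. Then $P^S=Q^+(\{0\})=Q^-(\{0\})$. This projection has finite rank, and its range is $\ker(1-F^S)$. Moreover, $P^S=0$ if and only if $\|F^S\|<1$.
\end{Lem}

\begin{proof}
The operator $1-F^S$ is Fredholm. Put $\mathcal N^\pm=\Ran Q^\pm(\{0\})$. By \eqref{max}, $\ker(1-F^S)=\mathcal N^+\cap\mathcal N^-$. This space is finite dimensional. By \eqref{scal} it is invariant under $\cU^{\pm1}$, so it is spanned by eigenvectors of $\cU$. Also by \eqref{scal},
\begin{align}\label{sw}
(1-G^-)\cU^n\to0,\qquad(1-G^+)\cU^{-n}\to0\qquad\mbox{strongly as }n\to+\infty .
\end{align}
So every eigenvector lies in $\mathcal N^+\cap\mathcal N^-$. Thus $\Ran P^S=\ker(1-F^S)$.

Let $\psi\in\mathcal N^+$ be orthogonal to $\Ran P^S$. Then $\cU^n\psi$ has the same two properties, and
\[
(1-F^S)\cU^n\psi=G^+(1-G^-)\cU^n\psi\to0
\]
by \eqref{sw}. A Fredholm operator is bounded below on the orthogonal complement of its kernel, so $\psi=0$. Hence $\mathcal N^+=\Ran P^S$. The same argument with $(F^S)^*$ and $\cU^{-n}$ gives $\mathcal N^-=\Ran P^S$.

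If $P^S\neq0$, then clearly $\|F^S\|=1$. Conversely, if $\|F^S\|=1>\|F^S\|_\ess$, then the norm is attained, and \eqref{max} gives $P^S\ne0$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{T1}}

We first show that
\begin{align}\label{all}
\|F^S\|_\ess<1\qquad\mbox{for every cluster with }|S|\ge2 .
\end{align}
Under (ii) we have $X_c=\{0\}$, and Proposition \ref{Pess} applies directly. Under (iii), which includes (i), we use induction on $|S|$. A proper decomposition $b$ of $S$ contains either a mobile cluster or two anchored clusters. In the second case one of the two, say $S'$, does not bind. Then $2\le|S'|<|S|$, and $\|F^{S'}\|<1$ by the induction hypothesis and Lemma \ref{Lpp}. In both cases Lemma \ref{Lsub} gives $\|F_b\|<1$. Proposition \ref{Pess} now yields \eqref{all}.

By Lemma \ref{Lpp}, $P^S$ has finite rank and is the spectral projection of the observable $\zeta^+$ of $U^S$ at the origin. The map $M$ is expanding for the norm $(\sum|\zeta_j|^2)^{1/2}$. Let $\mathcal D$ be the unit ball of this norm in the unstable space of $Y^S$. The sets $M^n(M\mathcal D\setminus\mathcal D)$, $n\in{\bf Z}$, partition the complement of the origin. By \eqref{scal}, $U^S(T,0)$ shifts the corresponding spectral subspaces. So it is a bilateral shift on $\Ran(1-P^S)$.

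It remains to prove existence and completeness. For a decomposition $a$ put
\[
E_a^u=\bigcap_{\alpha\subset a}N_\alpha=E^u\cap(X\ominus Y^a)^2,\qquad\Sigma_a=E_a^u\cap O_a .
\]
Given $\zeta\in E^u$, put all particles with $\zeta_j=0$ in one cluster, and group the others according to the value of $(\beta_j,\zeta_j)$. The resulting decomposition is admissible, and it is the only $a$ with $\zeta\in\Sigma_a$. Thus the sets $\Sigma_a$, with $a$ admissible, partition $E^u$.

Let $a$ be admissible. On $E_a^u$, the $\zeta_j$ vanish on the anchored cluster, if there is one, and take an arbitrary common value on each mobile cluster. Every $\alpha\not\subset a$ meets a mobile cluster, so $N_\alpha\cap E_a^u$ is a proper subspace of $E_a^u$. Hence $\Sigma_a$ has full Lebesgue measure in $E_a^u$.

The spectral measure $Q_a^+$ is the product of the spectral measures of the clusters $S\in a$ and of the free spectral measure on $E_a^u$. The last one is absolutely continuous, or trivial if $E_a^u=\{0\}$. Therefore
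\[
Q_a^+(\Sigma_a)=\Big(\bigotimes_{S\in a}P^S\Big)\otimes1=\Pi_a .
\]
By Proposition \ref{Pclu}, $\Omega_a^+$ exists and $\Ran\Omega_a^+=\Ran Q^+(\Sigma_a)$. These ranges are mutually orthogonal and span $L^2(X)$. The proof for $t\to-\infty$ is the same, with $E^s$ and $E^u$ interchanged. \qed

\subsection{Proof of Theorem \ref{T2} and Corollary \ref{C1}}

We first show that $F^S(g)$ extends holomorphically, in norm, to a complex neighbourhood of the real couplings. For stable $w$ and $\cU=U^S(T,0)$,
\[
W^+(w)=W(w)+\sum_{n\ge0}\cU^{-n-1}\big(W(M^{n+1}w)\cU-\cU W(M^nw)\big)\cU^n .
\]
The operators $\cU$ and $\cU^{-1}=U^S(0,T)$ are entire in $g$. On bounded sets, Lemma \ref{Llip} gives $\|\cU^{\pm1}\|\le1+C|\operatorname{Im}g|$. By Lemma \ref{Lcomm}, the $n$-th term has norm at most
\[
C(1+C|\operatorname{Im}g|)^{2n+1}e^{-\gamma\lambda nT}|w|^\gamma .
\]
After integration against $\nu^+$, the series is a sum of entire functions which converges uniformly when $|\operatorname{Im}g|$ is small. The same argument applies to $G^-$.

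We use the analytic Fredholm theorem \cite[Section XI.8]{GGK}: a holomorphic family of Fredholm operators on a connected open subset of ${\bf C}$ which is invertible at one point is invertible outside a discrete set. We apply it to $1-F^S$ in a neighbourhood of a real line of couplings. With Lemma \ref{Lpp} it gives the following statement.

\medskip
\noindent$(*)$\quad Let $\kappa\mapsto g(\kappa)$ be real and affine. Suppose that $\|F^S(g(\kappa))\|_\ess<1$ for all $\kappa\in\bfR$, and that $\|F^S(g(0))\|<1$. Then $\|F^S(g(\kappa))\|<1$ outside a locally finite subset of $\bfR$.
\medskip

For $|S|\ge2$ let $\mathcal G_S$ be the open set of real $g$ with $\|F^S(g)\|<1$. It contains $0$, by Lemma \ref{Lsub} applied to the decomposition into single particles. Let $g\in\mathcal G:=\bigcap_S\mathcal G_S$. By Lemma \ref{Lpp}, no cluster of two or more particles binds. Then (iii) holds, and only the decomposition into single particles has $\Pi_a\ne0$. By Theorem \ref{T1}, $\Omega^\pm$ exist and are unitary.

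Under (i) or (ii), \eqref{all} holds for every real $g$. Applying $(*)$ with $g_\alpha(\kappa)\equiv\kappa$ proves (2).

For (1), we show by induction on $|S|$ that $\mathcal G_S$ has full measure. Let $j=\min S$. For almost every choice of the couplings inside $S\setminus\{j\}$, we have $\|F^{S'}\|<1$ for all $S'\subset S\setminus\{j\}$ with $|S'|\ge2$. Fix such a choice and any values of the couplings of $j$. Let $g(\kappa)$ be obtained by multiplying all the couplings of $j$ by $\kappa$.

Every proper decomposition $b$ of $S$ has a cluster $S'$ not containing $j$, and hence not containing particle $0$. If $|S'|=1$, then $S'$ is mobile. Otherwise $\|F^{S'}\|<1$, independently of $\kappa$. By Lemma \ref{Lsub}, $\|F_b(g(\kappa))\|<1$ for all real $\kappa$. So $\|F^S(g(\kappa))\|_\ess<1$ by Proposition \ref{Pess}. Moreover $F^S(g(0))=F_b(g(0))$ for $b=\{\{j\},S\setminus\{j\}\}$, and this has norm less than $1$.

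By $(*)$, the complement of $\mathcal G_S$ meets each line through the origin in the space of the couplings of $j$ in a countable set. Polar coordinates and Fubini's theorem show that this complement is a null set. This completes the induction. \qed

\medskip
For Corollary \ref{C1}, substitute $t=t'/\omega$ and $x=x'/\sqrt\omega$. This unitarily transforms the Coulomb system in the field $\omega B(\omega t)$ into the system in the field $B(t')$ with $g_\alpha\equiv\omega^{-1/2}$. Condition (i) holds, so the corollary follows from Theorem \ref{T1} and Theorem \ref{T2}(2). \qed

\appendix
\section{Model}

Let $V_\alpha(y)=c_\alpha|y|^{-\mu}$ with $0<\mu<2$. Choose $\varrho_1>d/2$ with $d/(\mu+1)<\varrho_1<d/\mu$. Then $V_\alpha\in L^{\varrho_1}_{\rm loc}$ and $V_\alpha(\cdot+y)-V_\alpha\in L^{\varrho_1}$. By scaling, the $L^{\varrho_1}$ norm of this difference is $C|y|^\gamma$ with $\gamma=d/\varrho_1-\mu\in(0,1)$. So Assumption \ref{A2} holds. It also holds for finite sums of translates of such potentials, and for bounded H\"older continuous potentials which are $O((\log|y|)^{-1-\delta})$ at infinity for some $\delta>0$.

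For Assumption \ref{A1}, take the pulsed field of \cite{AK}: $B=B_0$ on $[0,T_B)$ and $B=0$ on $[T_B,T)$, where $0<T_B<T$. Multiplying the two transfer matrices of \eqref{Hill} gives
\[
D_j=2\cos(\beta_jB_0T_B)-\beta_jB_0(T-T_B)\sin(\beta_jB_0T_B).
\]
Suppose that $\beta_j\ne0$ for $j\ge1$ and that no two of the $\beta_j$ are opposite. Particle $j$ is resonant as soon as $|\beta_jB_0\sin(\beta_jB_0T_B)|>4/(T-T_B)$. If $|\beta_j|>|\beta_k|$, then $D_j^2-D_k^2$ is an entire function of $B_0$ which is positive at the large zeros of $\cos(\beta_jB_0T_B)$. Its zeros are therefore isolated. Consequently Assumption \ref{A1} holds for all $B_0\in[0,R]$ outside a set of measure $O(\log R)$ as $R\to\infty$. The discriminants depend continuously on $B^2\in L^1(0,T)$, so there are smooth examples as well.

\begin{thebibliography}{99}
\bibitem{Ad} T. Adachi, Scattering theory for $N$-body quantum systems in a time-periodic electric field, Funkcial. Ekvac. 44 (2001), 335--376.
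\bibitem{AK} T. Adachi and M. Kawamoto, Quantum scattering in a periodically pulsed magnetic field, Ann. Henri Poincar\'e 17 (2016), 2409--2438.
\bibitem{AT} T. Adachi and H. Tamura, Asymptotic completeness for long-range many-particle systems with Stark effect II, Comm. Math. Phys. 174 (1996), 537--559.
\bibitem{BCHM} J.-F. Bony, R. Carles, D. H\"afner and L. Michel, Scattering theory for the Schr\"odinger equation with repulsive potential, J. Math. Pures Appl. 84 (2005), 509--579.
\bibitem{BG} A. Boutet de Monvel and V. Georgescu, Graded $C^*$-algebras in the $N$-body problem, J. Math. Phys. 32 (1991), 3101--3110.
\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.
\bibitem{De} J. Derezi\'nski, Asymptotic completeness of long-range $N$-body quantum systems, Ann. of Math. 138 (1993), 427--476.
\bibitem{DG} J. Derezi\'nski and C. G\'erard, Scattering Theory of Classical and Quantum $N$-Particle Systems, Springer, 1997.
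\bibitem{Fo} G. B. Folland, Harmonic Analysis in Phase Space, Princeton University Press, 1989.
\bibitem{GI} V. Georgescu and A. Iftimovici, On the structure of the $C^*$-algebra generated by the field operators and spectral analysis of the operators affiliated to it, arXiv:1902.10026.
\bibitem{GL} C. G\'erard and I. {\L}aba, Multiparticle Quantum Scattering in Constant Magnetic Fields, Amer. Math. Soc., 2002.
\bibitem{GGK} I. Gohberg, S. Goldberg and M. A. Kaashoek, Classes of Linear Operators I, Birkh\"auser, 1990.
\bibitem{Gr} G. M. Graf, Asymptotic completeness for $N$-body short-range quantum systems: a new proof, Comm. Math. Phys. 132 (1990), 73--101.
\bibitem{HMS} I. Herbst, J. S. M{\o}ller and E. Skibsted, Asymptotic completeness for $N$-body Stark Hamiltonians, Comm. Math. Phys. 174 (1996), 509--535.
\bibitem{Kat} T. Kato, Wave operators and similarity for some non-selfadjoint operators, Math. Ann. 162 (1966), 258--279.
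\bibitem{Ka1} M. Kawamoto, Mourre theory for time-periodic magnetic fields, arXiv:1711.06071.
\bibitem{Ka2} M. Kawamoto, Asymptotic completeness of wave operators for Schr\"odinger operators with time-periodic magnetic fields, arXiv:2105.06116.
\bibitem{Ko} E. L. Korotyaev, On scattering in an external, homogeneous, time-periodic magnetic field, Math. USSR-Sb. 66 (1990), 499--522.
\bibitem{MW} W. Magnus and S. Winkler, Hill's Equation, Interscience, 1966.
\bibitem{SS} I. M. Sigal and A. Soffer, The $N$-particle scattering problem: asymptotic completeness for short-range systems, Ann. of Math. 126 (1987), 35--108.
\bibitem{Si} B. Simon, Trace Ideals and Their Applications, 2nd ed., Amer. Math. Soc., 2005.
\bibitem{Sk} E. Skibsted, Finite energy subspace for time-periodic Schr\"odinger operators, arXiv:2602.05719.
\bibitem{Ya} K. Yajima, Existence and regularity of propagators for multi-particle Schr\"odinger equations in external fields, Comm. Math. Phys. 347 (2016), 103--126.
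\end{thebibliography}

\end{document}
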